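\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eo}{{\bf e}_0}
\newcommand{\Qb}{Q_{\rm b}}
\newcommand{\Asym}{\mathcal{A}^{\rm sym}_{Q_{\rm b}}(\Omega)}
\newcommand{\Adih}{\mathcal{A}^{\rm dih}_{Q_{\rm b}}(\Omega)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Coexistence of torus and split solutions]{Torus and split solutions of the Landau-de Gennes model coexist for every coherence length}
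\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Landau-de Gennes energy under the unit norm constraint in an axially symmetric droplet. For the ball with radial anchoring, and for every value of the material parameter, we construct a smooth axially symmetric solution, a biaxial torus, together with split solutions whose singular points are prescribed. The same holds in every convex droplet which is symmetric about its equator. The torus solutions are local minimizers in a symmetry class, even when the global minimizers are singular. We also extend the coexistence theorem of Dipasquale, Millot and Pisante from critical data to open sets of data, and we show that their planar biaxial solution exists for all values of the parameter. The proofs rest on a full regularity theorem for a relaxed energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

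This article is concerned with the axially symmetric equilibria of a nematic droplet studied by Dipasquale, Millot and Pisante in \cite{DMP1,DMP2,DMP3}. We keep their notation, and references to \cite{DMP3} are to its first arXiv version.

Let $\mathcal S_0$ be the space of traceless symmetric $3\times3$ matrices with the Frobenius norm, and let $\bbS^4$ be its unit sphere. For $\lambda\geq0$ and $Q\in W^{1,2}(\Omega;\bbS^4)$, the energy is
\begin{equation}\label{energy}
\cE_\lambda(Q):=\int_\Omega\frac12|\nabla Q|^2+\lambda W(Q)\,dx,\qquad W(Q):=\frac{1-\widetilde\beta(Q)}{3\sqrt6},
\end{equation}
where $\widetilde\beta(Q):=\sqrt6\,{\rm tr}(Q^3)\in[-1,1]$ is the signed biaxiality. The number $\lambda^{-1/2}$ is the biaxial coherence length. By a \emph{solution} we mean a weak solution of the Euler-Lagrange system
\begin{equation}\label{EL}
\Delta Q+|\nabla Q|^2Q=\lambda\nabla_{\rm tan}W(Q)\quad\text{in }\Omega,\qquad Q=\Qb\quad\text{on }\partial\Omega .
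\end{equation}

A map is \emph{equivariant} if $Q(Rx)=RQ(x)R^{\sf t}$ for all rotations $R$ about the $x_3$-axis. Throughout, $\Omega\subset\R^3$ is a bounded axisymmetric domain of class $C^3$, the datum $\Qb\in C^2(\partial\Omega;\bbS^4)$ is equivariant, and the hypotheses of \cite{DMP3} are in force:
\begin{itemize}
\item[($HP_1$)] $\bar\beta:=\min_{\partial\Omega}\widetilde\beta\circ\Qb>-1$;
\item[($HP_2$)] $\overline\Omega$ is equivariantly diffeomorphic to a closed ball;
\item[($HP_3$)] a continuous unit eigenvector field for the largest eigenvalue of $\Qb$ has odd degree on $\partial\Omega$.
\end{itemize}
The main example is the homeotropic datum $\Qb=\sqrt{3/2}\,(n\otimes n-\frac13{\rm Id})$, where $n$ is the outer normal. On the unit ball $B_1$ this is the hedgehog $H$.

We write $\Asym$ for the equivariant maps in $W^{1,2}(\Omega;\bbS^4)$ with trace $\Qb$. On the segment $I:=\Omega\cap\{x_3\text{-axis}\}$ such a map has a trace $\tau_Q\eo$, where $\eo:={\rm diag}(-1,-1,2)/\sqrt6$ and $\tau_Q:I\to\{\pm1\}$. A \emph{torus solution} is an equivariant solution which is continuous in $\overline\Omega$. Its regular biaxial surfaces are tori, and it has a disclination ring (see Lemma~\ref{torus}). A \emph{split solution} is an equivariant solution with a finite nonempty singular set on $I$, at whose points $\tau_Q$ changes sign. By \cite[Theorem 1.1]{DMP2}, every minimizer over $\Asym$ is of one of these two types.

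The first main theorem of \cite{DMP3} concerns a curve $\Gamma(t)$ of data on $\partial B_1$ whose minimizers are all of torus type at $t=0$ and all of split type at $t=1$. It yields two parameters $t_1\leq t_2$, possibly equal, at which both types of minimizers occur. It says nothing about torus solutions for $t>t_2$, and its authors ask whether coexistence takes place at $H$.

For the datum $H$, the torus solution is well documented numerically (see e.g. \cite{MG}). In \cite[Theorem 1.2]{DMP2} it is obtained for certain deformations of $H$, but not for $H$ itself. Yu \cite{Yu} constructs torus-like and split-like solutions for $H$, and Tai and Yu \cite{TY} do so without the norm constraint. These notions are weaker than those above (see \cite[Section 1]{DMP3}); as far as we know, singular points on the axis are not excluded there. Recently, Di Fratta, Slastikov and Zarnescu \cite{DSZ} gave a computer-assisted proof that for $\lambda=0$ all unrestricted minimizers with datum $H$ are axially symmetric. This provides a torus solution for $\lambda=0$, and hence for small $\lambda$ by \cite[Theorem 3.14]{DMP3}. To our knowledge, no smooth equivariant solution with datum $H$ was known for general $\lambda$.

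Our first result provides solutions of both types for every $\lambda$. Let $T:={\rm diag}(1,-1,-1)$ be the half-turn about the $x_1$-axis, and consider the condition
\begin{itemize}
\item[($HP_4$)] $T\Omega=\Omega$ and $\Qb(Tx)=T\Qb(x)T$. On the arc $\partial\Omega\cap\{x_1>0,\,x_2=0,\,x_3>0\}$ the off-diagonal entries of $\Qb$ are nonnegative, and $(\Qb)_{13}\not\equiv0$.
\end{itemize}
The homeotropic datum satisfies ($HP_1$)--($HP_4$) whenever $\Omega$ is convex and symmetric about $\{x_3=0\}$, because $n_2=0$ and $n_1,n_3\geq0$ on that arc. We set
\[
\Adih:=\big\{Q\in\Asym: Q(Tx)=TQ(x)T\big\}.
\]
We identify the axis with $\R$. For a finite set $\Sigma\subset I$ of even cardinality, $\sigma_\Sigma:\R\setminus\Sigma\to\{\pm1\}$ denotes the locally constant function which equals $1$ near $\pm\infty$ and changes sign at each point of $\Sigma$.

\begin{theorem}\label{main}
Assume ($HP_1$)--($HP_4$). Let $\lambda\geq0$, and let $\Sigma=-\Sigma$ be a finite, possibly empty, subset of $I\setminus\{0\}$.
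\begin{enumerate}
\item[(i)] The infimum of $\cE_\lambda$ over $\{Q\in\Adih:\tau_Q=\sigma_\Sigma\text{ a.e.}\}$ is attained. Every minimizer solves \eqref{EL}, belongs to $C^\omega(\Omega\setminus\Sigma)\cap C^{1}(\overline\Omega\setminus\Sigma)$, and has singular set exactly $\Sigma$.
\item[(ii)] If $\Sigma=\emptyset$, every such minimizer is a torus solution. It is a local minimizer of $\cE_\lambda$ in the whole class $\Adih$, singular maps included, for the $L^2$-topology.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{ball}
Let $\lambda\geq0$ be arbitrary.
\begin{enumerate}
\item[(i)] In $B_1$ with datum $H$ there is a torus solution. For each $d\in(0,1)$ there is also a split solution with singular set $\{(0,0,\pm d)\}$.
\item[(ii)] In each smoothed cylinder $\mathfrak C^h_{\ell,\rho}$ of \cite{DMP3}, with homeotropic datum, there is a torus solution.
\end{enumerate}
\end{corollary}

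In particular, torus solutions coexist with the split minimizers in all the long cylinders of \cite[Theorem 1.3]{DMP3}. They also do so for every radius $\ell\in[\ell_0,\ell_1]$ in \cite[Theorem 1.5]{DMP3}, and not only at the critical radii. The split solutions of Theorem~\ref{main} minimize the energy with their singular set held fixed; we do not claim that they are stationary.

The constraint $\tau_Q=\sigma_\Sigma$ is not weakly closed, since a harmonic sphere can concentrate along the axis. We therefore minimize the relaxed energy
\begin{equation}\label{relaxed}
\cE_\lambda(Q)+4\pi\,\big|\{\tau_Q\neq\sigma_\Sigma\}\big|
\end{equation}
and prove that its minimizers are regular away from $\Sigma$. Relaxed energies were introduced for $\bbS^2$-valued maps in \cite{BBC,GMS}. Hardt, Lin and Poon \cite{HLP} studied them under axial symmetry, and their use to prescribe singularities goes back to \cite{HLP,Po}. In that setting regularity can fail: singularities of degree zero occur \cite{HLP}, and so does concentration on the axis for higher equivariance \cite{Ma}.

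Our gain comes from letting the configuration twist, that is, from allowing $Q_{23}\neq0$ in the meridian plane. In suitable coordinates, a single comparison map opens the concentrated sphere along the axis. It replaces a nonnegative coordinate $P$ by $\sqrt{P^2+\kappa^2}$, and it yields a weighted estimate which rules out concentration and isolated singularities at once. No blow-up analysis is needed. Merging an extra component into a nonnegative one is a classical device (see \cite{SS} and \cite[Theorem B]{DSZ}). The idea that opening a bubble lowers the energy is due to Brezis and Coron \cite{BC}.

Our second result requires no half-turn symmetry. Consider the pairs $(\Qb,\lambda)$ satisfying ($HP_1$)--($HP_3$), with the topology of $C^2(\partial\Omega)\times[0,\infty)$. Let $\mathcal T$ be the set of those pairs for which every minimizer over $\Asym$ of \eqref{relaxed}, with $\Sigma=\emptyset$, is continuous in $\overline\Omega$.

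\begin{theorem}\label{general}
If $(\Qb,\lambda)\in\mathcal T$, then the infimum of $\cE_\lambda$ among continuous maps in $\Asym$ is attained at a torus solution, which is an $L^2$-local minimizer in $\Asym$. Moreover:
\begin{enumerate}
\item[(i)] $\mathcal T$ is open;
\item[(ii)] $\mathcal T$ contains every pair for which some minimizer of $\cE_\lambda$ over $\Asym$ is of torus type;
\item[(iii)] $\mathcal T$ contains $(\Qb,0)$ whenever $(\Qb)_{23}\geq0$ on $\partial\Omega\cap\{x_1>0,\,x_2=0\}$.
\end{enumerate}
\end{theorem}

Thus, along any curve $\Gamma$ as in \cite[Theorem 1.1]{DMP3}, locally minimizing torus solutions exist on a neighbourhood of $[0,t_1]\cup\{t_2\}$. They coexist with split minimizers on a whole interval $[t_2,t_2+\eps)$. If the data $\Gamma(t)$ satisfy the sign condition in (iii), then for $\lambda$ small they exist for every $t\in[0,1]$, by (i), (iii) and compactness.

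The same comparison map applies to the planar problem of \cite[Theorem 1.2]{DMP3}. Let $E_\lambda$ be the energy \eqref{energy} on the unit disc. We consider equivariant maps whose trace is the uniaxial tensor with director $(x_1,x_2,0)$. These form two classes $\mathcal A_{\rm N}$ and $\mathcal A_{\rm S}$, according to the value $\eo$ or $-\eo$ at the centre. Set $\mathfrak e^*_\lambda:=\inf_{\mathcal A_{\rm S}}E_\lambda$.

\begin{theorem}\label{planar}
For every $\lambda\geq0$, we have $\mathfrak e^*_\lambda<10\pi$ and this infimum is attained. As $\lambda\to\infty$, $\mathfrak e^*_\lambda\to10\pi$. For $\lambda$ large the minimizer is not unique.
\end{theorem}

In \cite{DMP3} existence is proved for $\lambda$ below a threshold $\lambda^*$, and uniqueness is left open. Theorem~\ref{planar} shows that $\lambda^*=+\infty$, which corrects a statement made there (see Remark~\ref{correction}).

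We do not reach the strongest statement one would like. It is expected in \cite{DMP2} that, for every $\lambda$, all minimizers over $\mathcal A^{\rm sym}_H(B_1)$ are smooth. We prove that the torus solution exists, and that it is least among the continuous maps of $\mathcal A^{\rm dih}_H(B_1)$. We do not prove that it has less energy than every singular competitor. We also do not know whether $\mathcal T$ contains all pairs.

\section{Profiles, relaxed energy, and truncation}

\subsection{Profiles of equivariant maps}
We use coordinates $(r,z)$ on $\cD:=\{(r,z):r>0,\ (r,0,z)\in\Omega\}$, and $\nabla=(\partial_r,\partial_z)$. Integrals over subsets of $\cD$ are taken with respect to $dr\,dz$. By ($HP_2$), $\cD$ is a simply connected Lipschitz domain bounded by $\overline I$ and by an arc $\cC\subset\{r>0\}$. Given $\Sigma$, we fix $r_0\in(0,1)$ such that
\begin{equation}\label{strip}
\cD\cap\{r<r_0\}=\{0<r<r_0,\ \gamma_-(r)<z<\gamma_+(r)\},
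\end{equation}
where $\gamma_\pm\in C^1([0,r_0])$ and $\Sigma\subset(\max\gamma_-,\min\gamma_+)$.

An equivariant map is determined by its \emph{profile} $f=(f_0,f_1,f_2):\cD\to\bbS^4\subset\R\oplus\C\oplus\C$. Writing $f_k=p_k+iq_k$ for $k=1,2$, it is defined by
\[
Q(r,0,z)=\frac1{\sqrt2}\begin{pmatrix}-f_0/\sqrt3+p_2&q_2&p_1\\ q_2&-f_0/\sqrt3-p_2&q_1\\ p_1&q_1&2f_0/\sqrt3\end{pmatrix}.
\]
We set $f^\perp:=(f_1,f_2)$ and $e:=(1,0,0)$, the profile of $\eo$. By \cite[Section 2]{DMP3}, $\cE_\lambda(Q)=\pi F(f)$, where
\[
F(f):=\int_\cD\big(V(f)+\mu w(f)\big)\,r,\qquad V(f):=|\nabla f|^2+\frac{|f_1|^2+4|f_2|^2}{r^2}.
\]
Here $\mu:=2\lambda/(3\sqrt6)$, $w:=1-\beta\geq0$, and
\begin{equation}\label{beta}
\beta(f):=f_0^3+f_0\Big(\frac32|f_1|^2-3|f_2|^2\Big)+\frac{3\sqrt3}2(p_1^2-q_1^2)p_2+3\sqrt3\,p_1q_1q_2 .
\end{equation}
Conversely, every $f\in W^{1,2}_{\rm loc}(\cD;\bbS^4)$ with $F(f)<\infty$ is the profile of an equivariant $W^{1,2}$ map. The half-turn symmetry means that $f_0,q_1,p_2$ are even in $z$, while $p_1,q_2$ are odd.

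Since $|\partial_rf_0|\leq|f^\perp||\partial_rf|\leq rV/2$, we have $\partial_rf_0\in L^1(\cD)$. As $|f^\perp|^2/r\in L^1(\cD)$ too, the limit $\tau_f(z):=\lim_{r\to0}f_0(r,z)$ exists and belongs to $\{\pm1\}$ for a.e. $z\in I$. This is the function $\tau_Q$ of the Introduction. By ($HP_1$), $\Qb=\eo$ at both poles. Hence
\begin{equation}\label{bdry}
1-f_0=\tfrac12|f-e|^2\leq Cr^2\quad\text{on }\cC .
\end{equation}

We shall use two classical regularity results.
\begin{itemize}
\item[(R1)] Let $f$ be a sphere-valued $W^{1,2}$ weak solution of $-\Delta f=|\nabla f|^2f+h$ in a planar domain, with $h\in L^2$. Then $f$ is continuous, up to any $C^2$ part of the boundary on which its trace is Lipschitz \cite{He,MS}.
\item[(R2)] Suppose that a solution of \eqref{EL} stays within distance $1/4$ of a fixed matrix on a relatively open subset of $\overline\Omega$. Then it is of class $C^1$ on that set, and analytic in its interior \cite{HW,Gi,Mo}. This applies in particular wherever the solution is continuous.
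\end{itemize}

\subsection{The relaxed energy}
We treat two settings together.
\begin{itemize}
\item In the \emph{dihedral setting}, ($HP_4$) holds, $\Sigma$ is as in Theorem~\ref{main}, and $\mathscr X$ is the set of profiles of $\Adih$.
\item In the \emph{general setting}, $\Sigma=\emptyset$ and $\mathscr X$ is the set of profiles of $\Asym$.
\end{itemize}
With $\sigma=\sigma_\Sigma(z)$, we define
\begin{equation}\label{R}
\cR(f):=V(f)+\frac{2\sigma}r\,\partial_rf_0=|\partial_zf|^2+\Big|\partial_rf+\frac\sigma r(e-f_0f)\Big|^2+\frac{3|f_2|^2}{r^2}.
\end{equation}
The second equality follows from $f\cdot\partial_rf=0$ and $|e-f_0f|=|f^\perp|$. We set
\[
F_\Sigma(f):=\int_\cD\big(\cR(f)+\mu w(f)\big)\,r .
\]

\begin{lemma}\label{null}
If $f\in W^{1,2}(\cD\cap\{r>\rho\};\bbS^4)$ for all $\rho>0$, then $F(f)\leq F_\Sigma(f)+C$, with $C$ depending only on $\Omega$. If $f\in\mathscr X$, then
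\begin{equation}\label{Fsigma}
F_\Sigma(f)=F(f)+4\,|\{z\in I:\tau_f\neq\sigma\}|+C_{\rm b},
\end{equation}
where $C_{\rm b}$ does not depend on $f$ and depends continuously on $\Qb$.
\end{lemma}

\begin{proof}
We integrate $2\sigma\partial_rf_0$ along horizontal lines. Since $|f_0|\leq1$, its integral over $\cD\cap\{r>\rho\}$ is bounded independently of $f$ and $\rho$. This gives the first claim. If $f\in\mathscr X$, its integral over $\cD$ equals $2\int_\cC\sigma f_0\nu_r\,ds-2\int_I\sigma\tau_f\,dz$, where $\nu$ is the outer normal. This gives \eqref{Fsigma}.
\end{proof}

So, up to an additive constant, $\pi F_\Sigma$ is the functional \eqref{relaxed}.

\begin{lemma}\label{exist}
The functional $F_\Sigma$ is lower semicontinuous under weak $W^{1,2}(\Omega)$ convergence, and it attains its minimum on $\mathscr X$. Every minimizer is the profile of a solution of \eqref{EL}. It is analytic in $\cD$ and of class $C^1$ in $\cD\cup\cC$.
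\end{lemma}

\begin{proof}
We first check that $\mathscr X\neq\emptyset$. Since $\bbS^4$ is simply connected, the boundary profile has a Lipschitz extension to $\cD$ which equals $e$ on $I$. Such a map has finite energy. In the dihedral setting we build it on $\cD\cap\{z>0\}$, with values in the two-sphere $\{p_1=q_2=0\}$ on $\{z=0\}$, and we reflect it.

By \eqref{R}, on each set $\{r>\rho\}$ the density $\cR$ is a sum of squares of weakly convergent functions. Lower semicontinuity follows on letting $\rho\to0$. Minimizing sequences are bounded by Lemma~\ref{null}, so a minimizer $f$ exists.

Variations $(f+t\varphi)/|f+t\varphi|$ with $\varphi\in C_c^\infty(\cD)$ do not change $\tau_f$. Hence the first variation of $F$ vanishes on the fields $\varphi$ having the symmetry of the class. The first variation of $\cE_\lambda$ is linear and invariant under the symmetry group. Averaging the test field, we find that $Q$ solves \eqref{EL} away from the axis. The axis has zero capacity and $Q$ is bounded, so $Q$ is a solution in $\Omega$.

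Finally, $f$ solves $-\Delta f=|\nabla f|^2f+h$ in the variables $(r,z)$, with $h\in L^2(\cD\cap\{r>\rho\})$ for every $\rho>0$. We conclude by (R1) and (R2).
\end{proof}

\subsection{Truncation near the axis}
Fix a sign $\sigma$, and let $\vartheta\in[0,\pi]$ be the geodesic distance from $f$ to $\sigma e$.

\begin{lemma}\label{trunc}
Given $\vartheta_0\in(0,1/4]$ and $M>0$, there is $\rho_0\in(0,r_0)$ such that the following holds for $\mu\leq M$ and $\rho\leq\rho_0$. Let $\mathcal O:=\cD\cap((0,\rho)\times(z_1,z_2))$. Let $f$ have finite energy, with $\vartheta\leq\vartheta_0$ on $\partial\mathcal O\cap\{r>0\}$ in the sense of traces. Then there is a profile $\hat f$, with the same trace on $\cC$ and equal to $f$ outside $\mathcal O$, such that
\[
\tau_{\hat f}=\sigma\ \text{ on }I\cap(z_1,z_2)\qquad\text{and}\qquad F(\hat f)\leq F(f).
\]
The inequality is strict unless $\vartheta\leq\vartheta_0$ a.e. in $\mathcal O$.
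\end{lemma}

\begin{proof}
In $\mathcal O$ we write $f=(\sigma\cos\vartheta,\,m\sin\vartheta)$ with $|m|=1$, and we set $u:=(\vartheta-\vartheta_0)_+$. Where $u>0$, we define $\hat f$ by replacing $\vartheta$ with $\hat\vartheta:=(\vartheta_0-u/2)_+$. This is the composition of $f$ with a Lipschitz map of $\bbS^4$ which sends both $e$ and $-e$ to $\sigma e$.

We have $V(f)=|\nabla\vartheta|^2+\Xi\sin^2\vartheta$, where $\Xi\geq r^{-2}$ depends only on $m$, $\nabla m$ and $r$. Moreover $\hat\vartheta\leq\vartheta_0$, and $\hat\vartheta=0$ when $\vartheta\geq\pi/2$. Therefore
\[
V(f)-V(\hat f)\geq\frac34|\nabla u|^2+\frac{c\,u}{r^2}\,{\bf 1}_{\{\vartheta\leq\pi/2\}},\qquad c=c(\vartheta_0)>0 .
\]
On the other hand $w(\hat f)-w(f)\leq Cu$, and $u\leq u^2$ when $\vartheta>\pi/2$. Extending $u$ by zero and integrating by parts in $r$, we get $\int u^2r\leq\rho^2\int|\partial_ru|^2r$. For $\rho$ small we conclude that
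\[
F(f)-F(\hat f)\geq\frac12\int_{\mathcal O}|\nabla u|^2r .\qedhere
\]
\end{proof}

The truncation commutes with the half-turn. In the dihedral setting we apply it either to a symmetric set $\mathcal O$, or to $\mathcal O$ and its disjoint mirror image. Then $\hat f\in\mathscr X$. By \eqref{Fsigma}, if $f$ minimizes $F_\Sigma$ and $\sigma_\Sigma=\sigma$ on $(z_1,z_2)$, the hypothesis of Lemma~\ref{trunc} forces $\vartheta\leq\vartheta_0$ in $\mathcal O$.

\section{Regularity on the axis}

The aim of this section is the following proposition. Its proof is given at the end of the section.

\begin{proposition}\label{axis}
Assume one of the following:
\begin{itemize}
\item[(A)] we are in the dihedral setting, and $\lambda\geq0$;
\item[(B)] we are in the general setting, $\lambda=0$, and $q_1\geq0$ on $\cC$.
\end{itemize}
If $f$ minimizes $F_\Sigma$ over $\mathscr X$, then $f(r,z)\to\sigma_\Sigma(z)e$ as $r\to0$, uniformly for $(r,z)\in\cD$ with $z$ in a compact subset of $\R\setminus\Sigma$.
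\end{proposition}

\subsection{Comparison maps}
Fix a sign $\sigma$ and set $g:=1-\sigma f_0\in[0,2]$. Where $g>0$, we introduce the coordinates
\[
U=(U_1,U_2):=\frac{r f^\perp}{g}\in\C^2,\qquad N:=r^2+|U|^2=\frac{2r^2}{g}.
\]
We put $N=+\infty$ where $g=0$. The inverse formulas are
\begin{equation}\label{inverse}
f_0=\sigma\Big(1-\frac{2r^2}N\Big),\qquad f^\perp=\frac{2rU}N .
\end{equation}
The map $\omega:=U/r$ is the stereographic projection of $f$ from $\sigma e$. In this chart the metric of $\bbS^4$ is $g^2|d\omega|^2$, and the vector field $\sigma(e-f_0f)$ is $\omega$. Since $\partial_r\omega+\omega/r=\partial_rU/r$, formula \eqref{R} becomes
\begin{equation}\label{RK}
\cR(f)=\frac{4r^2}{N^2}\,K,\qquad K:=|\nabla U|^2+\frac{3|U_2|^2}{r^2}.
\end{equation}

\begin{lemma}\label{lift}
Let $f$ be of class $C^1$, with $g>0$, on an open subset of $\{r>0\}$. Let $P$ be ${\rm Re}\,U_1$ or ${\rm Im}\,U_1$, and assume $P\geq0$. Let $\kappa\geq0$ be locally Lipschitz. Define $\tilde f$ by replacing $P$ with $\sqrt{P^2+\kappa^2}$ in \eqref{inverse}, so that $N$ becomes $\tilde N:=N+\kappa^2$. Then, almost everywhere,
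\begin{equation}\label{liftR}
r\cR(\tilde f)+\frac{\kappa^2}{\tilde N}\,r\cR(f)+\frac{4r^3}{\tilde N^2}\,\frac{|\kappa\nabla P-P\nabla\kappa|^2}{P^2+\kappa^2}\leq r\cR(f)+\frac{4r^3}{\tilde N^2}|\nabla\kappa|^2,
\end{equation}
the quotient being $0$ where $P=\kappa=0$.

Assume in addition that $q_1q_2\geq0$ if $P={\rm Re}\,U_1$, or that $p_1q_2\geq0$ if $P={\rm Im}\,U_1$. Then, for a universal constant $C$,
\begin{equation}\label{liftw}
w(\tilde f)-w(f)\leq C\,\frac{r^2\kappa^2}{N\tilde N}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{liftR} follows from \eqref{RK}, from $N^2/\tilde N^2\leq1-\kappa^2/\tilde N$, and from the identity
\[
\big|\nabla\sqrt{P^2+\kappa^2}\big|^2=|\nabla P|^2+|\nabla\kappa|^2-\frac{|\kappa\nabla P-P\nabla\kappa|^2}{P^2+\kappa^2}.
\]

To prove \eqref{liftw}, set $t:=N/\tilde N$ and $f^\flat:=(\tilde f_0,tf^\perp)$. We have $|\tilde f_0-f_0|=(1-t)g$ and $|f^\perp|^2\leq2g$. Apart from $f_0^3$, all the terms in \eqref{beta} have degree at least two in $f^\perp$. Hence
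\[
|\beta(f^\flat)-\beta(f)|\leq C(1-t)g=2C\,\frac{r^2\kappa^2}{N\tilde N}.
\]
Next, $\tilde f$ differs from $f^\flat$ only in the component corresponding to $P$. This component is nonnegative, and its square increases by $s^2:=4r^2\kappa^2/\tilde N^2$. By the sign assumption, the last term in \eqref{beta} does not decrease. The other terms involve this component only through its square. Thus $\beta(\tilde f)\geq\beta(f^\flat)-Cs^2$, and \eqref{liftw} follows because $\tilde N\geq N$.
\end{proof}

We also record an elementary inequality. If $P$ is of class $C^1$ on $[\eps,r_1]$ and $P(\eps)\leq\eps$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{log}
\int_\eps^{r_1}\frac{|P'|^2}{P^2+\eps^2}\,\frac{dr}r\geq\frac2{r_1^2}\Big(\arsinh\frac{P(r_1)}\eps-\arsinh1\Big)_+^2 .
\end{equation}
If $P(r_1)>0$ is fixed, the right-hand side is of order $\log^2(1/\eps)$ as $\eps\to0$.

\subsection{The weighted estimate}
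Let $f$ be a minimizer as in Proposition~\ref{axis}. In case (A), we replace $p_1,q_1,q_2$ by their absolute values in $\{z>0\}$, and we extend by symmetry. By ($HP_4$) the boundary values do not change. Neither does $\cR(f)$, and by \eqref{beta} $w(f)$ does not increase. In case (B), we replace $q_1$ by $|q_1|$.

In both cases we obtain a minimizer with the same $f_0$. As $|f-\sigma e|^2=2(1-\sigma f_0)$, it suffices to prove the proposition for this minimizer. We may thus assume that
\begin{equation}\label{signs}
q_1\geq0\ \text{ in }\cD,\qquad\text{and, in case (A),}\quad p_1,q_2\geq0\ \text{ in }\cD\cap\{z>0\}.
\end{equation}
In case (A), it follows by symmetry that $p_1q_2\geq0$ in all of $\cD$.

Let $J$ be a connected component of $\R\setminus\Sigma$, and let $\sigma$ be the value of $\sigma_\Sigma$ on $J$. By symmetry, we may assume in case (A) that either $J=-J$ or $J\subset(0,\infty)$. We use $g$, $U$ and $N$ with this sign $\sigma$.

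If $J$ is unbounded, then $\sigma=1$, and $N$ is bounded below on $\cC$ by \eqref{bdry}. If $J$ is bounded, then $N\geq r^2\geq r_0^2$ on $\cC\cap\{z\in J\}$ by \eqref{strip}. We can thus fix $\delta>0$ with
\begin{equation}\label{delta}
2\delta^2<r_0^2\qquad\text{and}\qquad N>2\delta^2\ \text{ on }\cC\cap\{z\in J\}.
\end{equation}

We extend $f$ to the strip $(0,r_0)\times\R$, taking it independent of $z$ above $\gamma_+$ and below $\gamma_-$. For $\eps\in[0,1/2)$ and $z\in J$, we set
\[
N_\eps:=N+\eps^2,\qquad g_\eps:=\frac{2r^2}{N_\eps},\qquad L_\eps(z):=\int_0^{r_0}g_\eps^2\,\frac{dr}r=\int_0^{r_0}\frac{4r^3}{N_\eps^2}\,dr .
\]
Then $g_\eps\uparrow g$ and $L_\eps\uparrow L_0$ as $\eps\downarrow0$. Since $N\geq r^2$, we also have $L_\eps\leq C\log(1/\eps)$.

By a \emph{cutoff} we mean the square $\zeta=\zeta(z)$ of a trapezoidal function of height one with compact support in $J$. It satisfies $|\zeta'|^2\leq C\zeta$. We consider two choices of $P$ and $\zeta$:
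\begin{itemize}
\item[(a)] $P={\rm Im}\,U_1$, and $\zeta$ is any cutoff, required to be even if (A) holds and $J=-J$;
\item[(b)] (A) holds, $P={\rm Re}\,U_1$, and $\zeta$ is a cutoff supported in $(0,\infty)$.
\end{itemize}

\begin{lemma}\label{weighted}
Let $(P,\zeta)$ be as in (a) or (b), and set $A_\eps:=\int_\cD\zeta^2\,r\cR(f)/N_\eps$. There is a constant $C$ independent of $\eps\in(0,1/2)$ such that
\begin{equation}\label{key}
A_\eps+\int_{\{\zeta=1,\;N\leq\delta^2\}}\frac{r^3}{N_\eps^2}\,\frac{|\partial_rP|^2}{P^2+\eps^2}\leq C\Big(1+\int_J\zeta L_\eps\,dz\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi:[0,\infty]\to[0,1]$ be smooth, with $\chi=1$ on $[0,\delta^2]$ and $\chi=0$ on $[2\delta^2,\infty]$. We apply Lemma~\ref{lift} with
\[
\kappa:=\eps\,\zeta(z)\,\chi(N).
\]
By \eqref{delta}, $\kappa$ vanishes for $r\geq r_0$, near $\cC$, and near $\{g=0\}$. As $P\geq0$, we have $\tilde f=f$ wherever $\kappa=0$. So $\tilde f$ is locally Lipschitz in $\cD\cup\cC$ and has the same boundary values as $f$.

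If (A) holds and $\zeta$ is even, then $\tilde f$ has the half-turn symmetry. If (A) holds and $\zeta$ is supported in $(0,\infty)$, we perform the mirror modification in $\{z<0\}$, which doubles every term below. The sign assumption for \eqref{liftw} holds in case (A) by \eqref{signs}. It is not needed in case (B), where $\mu=0$.

\medskip\noindent{\it Step 1.} We claim that
\begin{equation}\label{cost}
\int_\cD\frac{4r^3}{\tilde N^2}|\nabla\kappa|^2+\int_\cD\frac{r^3\kappa^2}{N\tilde N}\leq C\eps^2\Big(1+\int_J\zeta L_\eps\,dz\Big).
\end{equation}

On $\{\delta^2<N<2\delta^2\}$ we have $|\nabla N|^2\leq4N(1+K)$. By \eqref{RK}, both integrands are at most $C\eps^2(1+r\cR(f))$ there. This region contributes at most $C\eps^2$.

On $\{N\leq\delta^2\}$ we have $\kappa=\eps\zeta$ and $\nabla\kappa=(0,\eps\zeta')$. For every $s>0$,
\[
-s\frac{d}{ds}\int_0^{r_0}\frac{4r^3\,dr}{(N+s)^2}\leq\int_0^\infty\frac{8r^3s\,dr}{(r^2+s)^3}=2 .
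\]
Integrating from $s=\eps^2\zeta^2$ to $s=\eps^2$, we obtain, where $\zeta>0$,
\[
\int_0^{r_0}\frac{4r^3\,dr}{(N+\eps^2\zeta^2)^2}\leq L_\eps+4\log\frac1\zeta .
\]
Moreover,
\[
\frac{r^3}{N\tilde N}\leq\frac{r^3}{\tilde N^2}+\frac{r\kappa^2}{(r^2+\kappa^2)^2},
\]
and, for $\kappa=\eps\zeta$, the integral of the last term over $r\in(0,\infty)$ is at most $1/2$. Since $|\zeta'|^2+\zeta^2\leq C\zeta$ and $\zeta\log(1/\zeta)\leq1$, claim \eqref{cost} follows.

\medskip\noindent{\it Step 2.} By \eqref{liftR} and \eqref{cost}, $F_\Sigma(\tilde f)$ is finite. Hence $\tilde f\in\mathscr X$ by Lemma~\ref{null}, and $F_\Sigma(f)\leq F_\Sigma(\tilde f)$. Combining this with \eqref{liftR}, \eqref{liftw} and \eqref{cost} gives
\[
\int_\cD\frac{\kappa^2}{\tilde N}\,r\cR(f)+\int_\cD\frac{4r^3}{\tilde N^2}\,\frac{|\kappa\nabla P-P\nabla\kappa|^2}{P^2+\kappa^2}\leq C\eps^2\Big(1+\int_J\zeta L_\eps\,dz\Big).
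\]
We keep only the region $\{N\leq\delta^2\}$, where $\kappa=\eps\zeta$ and $\tilde N\leq N_\eps$, and we divide by $\eps^2$. The remaining part of $A_\eps$ is at most $\delta^{-2}F_\Sigma(f)$. This proves \eqref{key}.
\end{proof}

To exploit \eqref{key}, we need one height at which $L_\eps$ stays bounded.

\begin{lemma}\label{anchor}
There is $z_0\in J$ with $L_0(z_0)<\infty$.
\end{lemma}

\begin{proof}
If $J$ is unbounded, any $z_0\in J$ with $|z_0|$ large will do, by \eqref{bdry}. So let $J$ be bounded. Then we are in case (A).

For a.e. $z\in J$, the function $|f^\perp|^2/r$ is integrable on $(0,r_0)$. If also $\tau_f(z)=\sigma$, then $g^2\leq g(2-g)=|f^\perp|^2$ for small $r$, and $L_0(z)<\infty$. It remains to exclude the possibility that $\tau_f=-\sigma$ a.e. in $J$.

Assume that this happens, and take $(P,\zeta)$ as in (b). By ($HP_4$), the analytic function $p_1$ is not identically zero, so its zero set is negligible. For a.e. $z\in\{\zeta=1\}$ we have $g(r,z)\to2$ as $r\to0$. We can therefore choose $r_1=r_1(z)\in(0,\delta/2)$ such that $P(r_1,z)>0$ and $g(\cdot,z)\geq1$ on $(0,r_1]$. On this interval $P\leq|U|\leq r$ and $N\leq2r^2\leq\delta^2$. For $\eps<r<r_1$ we have $N_\eps\leq3r^2$. By \eqref{log},
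\[
\frac1{\log(1/\eps)}\int_\eps^{r_1}\frac{r^3}{N_\eps^2}\,\frac{|\partial_rP|^2}{P^2+\eps^2}\,dr\longrightarrow+\infty\quad\text{as }\eps\to0 .
\]
On the other hand, the right-hand side of \eqref{key} is at most $C\log(1/\eps)$. This contradicts Fatou's lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{axis}}

\noindent{\it Step 1: a bound independent of $\eps$.} Let $J'\subset J$ be a compact interval containing the point $z_0$ of Lemma~\ref{anchor}. Take $(P,\zeta)$ as in (a), with $\zeta=1$ on $J'$.

By \eqref{RK}, $|\partial_zU|\leq N\sqrt{\cR(f)}/(2r)$. Hence, in $\cD\cap\{g>0\}$,
\[
\frac{|\partial_z(g_\eps^2)|}r\leq\frac{8r^2|U|}{N_\eps^2}\sqrt{\cR(f)}
=8\Big(\frac{r\cR(f)}{N_\eps}\Big)^{1/2}\Big(\frac{r^3|U|^2}{N_\eps^3}\Big)^{1/2}.
\]
In the rest of the strip, $\partial_zg_\eps=0$ almost everywhere. Moreover,
\[
\frac{r^3|U|^2}{N_\eps^3}\leq\frac{r|U|^2}{N^2}=\frac{|f^\perp|^2}{4r}\leq\frac{rV(f)}4 .
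\]
So $L_\eps$ is locally absolutely continuous in $J$, and the Cauchy-Schwarz inequality gives
\[
\int_J\zeta\,|L_\eps'|\,dz\leq4\sqrt{F(f)\,A_\eps}.
\]
For any $z$, we have $\zeta\geq\zeta(z)$ on the segment between $z_0$ and $z$. Therefore
\begin{equation}\label{Lbound}
\zeta(z)L_\eps(z)\leq L_0(z_0)+4\sqrt{F(f)\,A_\eps}.
\end{equation}
Inserting this in \eqref{key}, we find $A_\eps\leq C(1+\sqrt{A_\eps})$. Each $A_\eps$ is finite, so $A_\eps$ is bounded independently of $\eps$.

We now let $\eps\to0$ in this bound and in \eqref{Lbound}. Since $r/N=g/(2r)$, monotone convergence yields
\begin{equation}\label{finite}
\int_{\cD\cap\{z\in J'\}}\frac{g\,\cR(f)}r<\infty\qquad\text{and}\qquad\sup_{J'}L_0<\infty .
\end{equation}

\medskip\noindent{\it Step 2: continuity.} In $\cD$ we have $|\partial_zg|^2\leq|f^\perp|^2|\partial_zf|^2\leq2g\,\cR(f)$. By \eqref{finite},
\[
\int_0^{r_0}\|g(r,\cdot)\|^2_{W^{1,2}(J')}\,\frac{dr}r<\infty .
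\]
Hence there are radii $r_k\to0$ such that $g(r_k,\cdot)\to0$ uniformly on $J'$.

Since $L_0$ is finite on $J'$, we also have $\lim_{r\to0}g(r,z)=0$ for a.e. $z\in J'$. Choose two such heights $z_1<z_2$. If (A) holds and $J=-J$, take $J'$ symmetric and $z_1=-z_2$.

Fix $\vartheta_0\in(0,1/4]$ and let $\mathcal O_k:=\cD\cap((0,r_k)\times(z_1,z_2))$. The set $\partial\mathcal O_k\cap\{r>0\}$ consists of parts of the lines $\{r=r_k\}$ and $\{z=z_i\}$, and possibly of arcs of $\cC$ near the poles, where \eqref{bdry} applies. So $\vartheta\leq\vartheta_0$ on this set for $k$ large. By Lemma~\ref{trunc} and minimality, $\vartheta\leq\vartheta_0$ in $\mathcal O_k$.

The number $\vartheta_0$ is arbitrary, and $(z_1,z_2)$ can be chosen to contain any given compact subset of $J$. The proof is complete. \qed

\begin{remark}
All the comparison maps used above preserve the condition $f_2=0$. In case (B) the proof therefore applies to equivariant harmonic maps into $\bbS^2$. It gives a smooth equivariant harmonic extension of every $C^2$ datum which has $q_1=0$ and takes the same value at both poles. This is consistent with the singular examples of \cite{HLP}, where $q_1=0$ is imposed in the interior as well.
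\end{remark}

\section{Torus and split solutions}

\subsection{Continuous minimizers of the relaxed energy}
In this subsection $\Sigma=\emptyset$. We begin with a stability property.

\begin{lemma}\label{stable}
Let $f$ be a finite energy profile which is continuous in $\overline\cD$ and equals $e$ on $I$. Let $f^k$ be profiles of bounded energy such that $f^k\to f$ in $L^2(\cD)$ and uniformly on $\cC$. Then, for $\rho$ small and $k$ large, there is $\rho_k\in(\rho/2,\rho)$ such that $f^k$ satisfies the hypothesis of Lemma~\ref{trunc} in $\cD\cap\{r<\rho_k\}$, with $\sigma=1$ and $\vartheta_0=1/4$.
\end{lemma}

\begin{proof}
Choose $\rho$ so small that $f$ lies within geodesic distance $1/8$ of $e$ on $\{r\leq\rho\}$. On each vertical segment of $\cD\cap\{\rho/2<r<\rho\}$,
\[
\|f^k-f\|_\infty^2\leq C\|f^k-f\|_{L^2}\|f^k-f\|_{W^{1,2}} .
\]
The integral of the right-hand side over $r\in(\rho/2,\rho)$ tends to zero. So $f^k-f$ is uniformly small on a suitable segment $\{r=\rho_k\}$.
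\end{proof}

\begin{lemma}\label{torus}
In either setting, let $f$ minimize $F_\emptyset$ over $\mathscr X$, and assume that the corresponding map $Q$ is continuous in $\overline\Omega$.
\begin{enumerate}
\item[(i)] $f$ minimizes $F$ among the profiles in $\mathscr X$ with axis trace $1$. It is an $L^2$-local minimizer of $F$ in $\mathscr X$.
\item[(ii)] The set $\{\widetilde\beta\circ Q=-1\}$ contains a horizontal circle around the axis. For each regular value $t\in(-1,\bar\beta)$, the set $\{\widetilde\beta\circ Q=t\}$ is a nonempty finite union of tori of revolution.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity and ($HP_1$), $\tau_f=1$. The first claim in (i) then follows from \eqref{Fsigma}.

Suppose that local minimality fails. Then there are $f^k\in\mathscr X$ with $F(f^k)<F(f)$ whose associated maps converge to $Q$ in $L^2(\Omega)$. As the profiles are bounded, $f^k\to f$ in $L^2(\cD)$. By Lemmas~\ref{stable} and~\ref{trunc}, for $k$ large there is $\hat f^k\in\mathscr X$ with axis trace $1$ and $F(\hat f^k)<F(f)$. This is a contradiction.

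For (ii) we recall the argument of \cite{DMP2}. If $\widetilde\beta\circ Q>-1$ in $\overline\Omega$, the largest eigenvalue of $Q$ is simple everywhere. It then has a continuous unit eigenvector field on $\overline\Omega$, whose degree on $\partial\Omega$ is zero. This contradicts ($HP_3$), so the value $-1$ is attained. Since $\widetilde\beta\circ Q=1$ on $I$, it is attained off the axis, hence on a circle. Finally, a regular level with $t<\bar\beta$ is a compact invariant surface which meets neither $I$ nor $\partial\Omega$. Its components are therefore tori.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{ball}]
Let $f$ minimize $F_\Sigma$ in the dihedral setting, and let $Q$ be the corresponding map. By Lemma~\ref{exist} and Proposition~\ref{axis}, $Q$ is a solution, it is continuous in $\overline\Omega\setminus\Sigma$, and $\tau_Q=\sigma_\Sigma$. By (R2) it has the stated regularity. It is discontinuous at each point of $\Sigma$, because $\sigma_\Sigma$ jumps there.

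By \eqref{Fsigma}, $Q$ minimizes $\cE_\lambda$ among the maps of $\Adih$ with axis trace $\sigma_\Sigma$. Any other minimizer of this constrained problem has the same value of $F_\Sigma$. It thus minimizes $F_\Sigma$, and it has the same properties. This proves (i). Claim (ii) follows from Lemma~\ref{torus}.

The ball and the smoothed cylinders are convex and symmetric about $\{x_3=0\}$. The corollary follows on taking $\Sigma=\emptyset$ or $\Sigma=\{\pm d\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We work in the general setting. The first assertion follows from Lemmas~\ref{exist} and~\ref{torus}, and claim (iii) is case (B) of Proposition~\ref{axis}.

\medskip\noindent{\it Proof of (ii).} Suppose that some minimizer of $\cE_\lambda$ is continuous. Then the minimum of \eqref{relaxed} equals that of $\cE_\lambda$. So every minimizer $Q$ of \eqref{relaxed} minimizes $\cE_\lambda$ and has $\tau_Q=1$. By \cite[Theorem 1.1]{DMP2}, $Q$ is continuous in $\overline\Omega$ except at finitely many points of $I$, and its tangent map at each such point takes opposite values on the two half-axes. As $\tau_Q$ is constant, there are no such points.

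\medskip\noindent{\it Proof of (i).} Let $(\Qb^k,\lambda_k)\to(\Qb,\lambda)\in\mathcal T$, and let $Q^k$ minimize \eqref{relaxed} for $(\Qb^k,\lambda_k)$. It suffices to show that some subsequence consists of continuous maps.

Let $\bar Q$ be a minimizer for the limit pair; it is continuous. Let $G_k$ be equivariant extensions of $\Qb^k-\Qb$ which tend to zero in $C^1(\overline\Omega)$. The maps $(\bar Q+G_k)/|\bar Q+G_k|$ are admissible and equal $\eo$ on $I$. Their energies converge to $\cE_\lambda(\bar Q)$. By Lemmas~\ref{null} and~\ref{exist}, a subsequence of $Q^k$ therefore converges weakly to a minimizer for the limit pair. This limit is continuous, since $(\Qb,\lambda)\in\mathcal T$.

By Lemmas~\ref{stable} and~\ref{trunc} and by minimality, $|Q^k-\eo|\leq1/4$ in $\Omega\cap\{r<\rho/2\}$ for $k$ large. By (R2) and Lemma~\ref{exist}, $Q^k$ is continuous in $\overline\Omega$.
\end{proof}

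\section{Biaxial minimizers in the disc}

Equivariant maps on the unit disc have profiles $f:(0,1)\to\bbS^4$ with $f(1)=(-1/2,0,\sqrt3/2)$, and $E_\lambda=\pi\int_0^1(V+\mu w)\,r\,dr$. We use two facts from \cite[Theorem 4.4 and Proposition 4.10]{DMP3}. First, $E_0\geq6\pi$ on $\mathcal A_{\rm N}$. Second, the maps in $\mathcal A_{\rm N}$ with $E_0=6\pi$ and $W\equiv0$ are exactly those with profiles
\[
\bar f^\pm(r):=\frac1{(1+r^2)^2}\big(1-4r^2+r^4,\ \pm2\sqrt3\,r(1-r^2),\ 2\sqrt3\,r^2\big).
\]

\begin{proof}[Proof of Theorem~\ref{planar}]
We take $\sigma=-1$ in \eqref{R} and set
\[
G_\lambda(f):=\int_0^1\big(\cR(f)+\mu w(f)\big)\,r\,dr=\frac1\pi E_\lambda(f)+1+2f_0(0).
\]
As in Lemma~\ref{exist}, $G_\lambda$ is weakly lower semicontinuous and attains its minimum on $\mathcal A_{\rm N}\cup\mathcal A_{\rm S}$. We have $G_\lambda\geq9$ on $\mathcal A_{\rm N}$, and $G_\lambda(\bar f^\pm)=9$.

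\medskip\noindent{\it Step 1: existence.} For $f=\bar f^+$ we have $1/2\leq g\leq2$, hence $N\leq4r^2$. Moreover $q_1=q_2=0$ and
\[
P:={\rm Re}\,U_1=\frac{\sqrt3\,r^2(1-r^2)}{1-r^2+r^4}\geq0 .
\]
We apply Lemma~\ref{lift} with $\kappa:=\eps\min\{1,2-2r\}$. On $(\eps,1/2)$ we have $\kappa=\eps$ and $\tilde N\leq5r^2$. Also $P(\eps)\leq\eps$ for $\eps$ small. From \eqref{liftR}, \eqref{liftw} and \eqref{log} we obtain
\[
G_\lambda(\tilde f)\leq9-c\,\eps^2\log^2(1/\eps)+C(1+\mu)\,\eps^2\log(1/\eps),
\]
with $c>0$. The right-hand side is less than $9$ for $\eps$ small. So every minimizer of $G_\lambda$ lies in $\mathcal A_{\rm S}$, where $E_\lambda=\pi(G_\lambda+1)$. Thus $\mathfrak e^*_\lambda$ is attained, and $\mathfrak e^*_\lambda<10\pi$.

\medskip\noindent{\it Step 2: large $\lambda$.} Let $\lambda_k\to\infty$, and let $f^k$ attain $\mathfrak e^*_{\lambda_k}$. A subsequence converges weakly to a profile $f$ with $w(f)\equiv0$. Since $w(-e)=2$, this profile belongs to $\mathcal A_{\rm N}$. Hence
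\[
9\leq G_0(f)\leq\liminf_{k\to\infty}G_{\lambda_k}(f^k)\leq9 .
\]
It follows that $\mathfrak e^*_\lambda\to10\pi$ and that $f=\bar f^\pm$. In particular, every minimizer has $f_1\not\equiv0$ when $\lambda$ is large. Then $(f_0,-f_1,f_2)$ is a second minimizer.
\end{proof}

\begin{remark}\label{correction}
Propositions 4.13 and 4.15(ii) in the first arXiv version of \cite{DMP3} assert that $\mathfrak e^*_\lambda=10\pi$, with no minimizer, for $\lambda$ large. The coarea computation given there omits the lengths of the level circles, which can be arbitrarily small. The two facts quoted at the start of this section do not depend on that computation. The threshold $\lambda_*$ of \cite{DMP3}, defined by $\mathfrak e^*_{\lambda_*}=6\pi$, is still finite, since $\mathfrak e^*_\lambda\to10\pi$.
\end{remark}

\end{document}
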